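\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\K{\mathcal K}
\renewcommand\H{\mathcal H}
\newcommand\PP{\mathcal P}
\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\diag{\operatorname{diag}}
\newcommand\pr{\operatorname{pr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Linear control in the quantitative Baum-Connes conjecture]{On linear control in the quantitative Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oyono-Oyono and Yu deduced the quantitative Baum-Connes conjecture from the Baum-Connes conjecture with coefficients, without bounds on its parameters. We prove that for a hyperbolic group the Rips parameter can be kept constant and the propagation grows only linearly, uniformly in the coefficients. The same holds for CAT(0) groups with the Haagerup property and for finite products of all these groups. We also show that no bound holds in general. The Rips parameter can grow arbitrarily fast for amenable groups, and can admit no recursive bound for a finitely presented group satisfying the conjecture with coefficients.
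\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Higher indices of elliptic operators are represented by matrices of finite propagation. Quantitative $K$-theory, which goes back to Yu \cite{Yu} and was developed for filtered $C^*$-algebras by Oyono-Oyono and Yu \cite{OY1}, keeps track of this propagation. The final result of \cite{OY1} concerns a group $\Ga$ satisfying the Baum-Connes conjecture with coefficients. It says that every class of propagation $r'$ over $A\rtimes\Ga$ is, at some larger propagation $r$, the index of a cycle on some Rips complex $P_d(\Ga)$. The proof is by contradiction and does not estimate $d$ or $r$. This theorem has been pursued in several directions.
\begin{itemize}
\item If $\Ga$ also has a cocompact universal proper space, a class of propagation $r'$ which vanishes in $K$-theory vanishes at a propagation depending only on $r'$ and on the norm control. This is the persistence approximation property of \cite{OY2}.
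\item Versions for metric spaces are proved in \cite{OY2,OY3,Zh,DT}. For spaces of finite asymptotic dimension, the method of \cite{Yu} gives bounds in terms of the covers.
\item Quantitative statements for hyperbolic groups are used in \cite{AF} to treat lacunary hyperbolic groups. The bounds there come from compactness.
\end{itemize}
To our knowledge, no rate of growth has been obtained for crossed products by general hyperbolic groups.

The controlled morphisms of \cite{OY1} are linear in the propagation, so it is natural to ask whether the assembly map is an isomorphism with linear control. We give two answers.
\begin{itemize}
\item It is, for hyperbolic groups, for CAT(0) groups with the Haagerup property, and for finite products of such groups (theorem \ref{thm-linear}). The parameter $d$ is constant, the norm control $\eps$ is unchanged, and $r=Cr'\log(1/\eps)$ suffices for large $r'$. Since $r\geq r'$, the order in $r'$ is optimal. The persistence approximation property holds with the same bound.
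\item In general it is not, and no other function can replace the linear one (theorem \ref{thm-no-bound}). This failure already occurs for amenable groups with trivial coefficients.
\end{itemize}

The first result rests on a reduction of scale: a class of propagation $r$ is deformed, within propagation $Cr$, into a class whose propagation is bounded independently of $r$. The Baum-Connes conjecture \cite{La,HK} is then needed at one scale only. For hyperbolic groups the deformation uses uniformly bounded representations, as advocated by Julg \cite{Ju}. They are modelled on those of \cite{PS,JV} for trees. Their construction borrows Mineyev's averaging \cite{Mi}, the smoothed distance of Mineyev and Yu \cite{MY}, Lafforgue's use of finitely many local types \cite{La}, and the almost diagonal estimates of wavelet theory \cite{FJ}. The second result uses Kazhdan projections, as in \cite{HLS}.

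Section 2 recalls what we need from \cite{OY1}. Section 3 constructs the representations, and section 4 carries out the reduction of scale. Both theorems are proved in section 5.

\section{Quantitative $K$-theory}

This section fixes notation and shows how to change the norm control. Groups are finitely generated, with word length $|\cdot|$, left invariant distance $d(\cdot,\cdot)$ and balls $B(x,r)$. Crossed products are reduced and coefficient algebras are separable. For $D=A\rtimes\Ga$, the space $D_r$ of elements of propagation $r$ consists of the sums $\sum_{|g|\leq r}a_gg$. The letter $C$ denotes constants which may change from line to line and never depend on $A$ or $r$.

\subsection{The quantitative statements}

The groups $K_*^{\eps,r}(D)$ are built from matrices of propagation $r$ over the unitarization which are $\eps$-projections ($p=p^*$ and $\|p^2-p\|<\eps$) or $\eps$-unitaries ($\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$). As in \cite{OY2}, homotopies of unitaries are allowed the parameters $(3\eps,2r)$, so that $K_1^{\eps,r}(D)$ is a group. Two classes \emph{agree at $(\eps,r)$} if they have the same image in $K_*^{\eps,r}(D)$.

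For $r$ at least some number $r_{\Ga,d,\eps}$ there are quantitative assembly maps
$$\mu^{\eps,r,d}:KK_*^\Ga(C_0(P_d(\Ga)),A)\longrightarrow K_*^{\eps,r}(A\rtimes\Ga).$$
They are compatible with increasing the parameters and induce the usual assembly maps $\mu^d$. The statements of \cite{OY1} are the following.
\begin{description}
\item[$QI_{\Ga,A}(d,d',r,\eps)$] every element in the kernel of $\mu^{\eps,r,d}$ vanishes on $P_{d'}(\Ga)$.
\item[$QS_{\Ga,A}(d,r,r',\eps,\eps')$] every class of $K_*^{\eps',r'}(A\rtimes\Ga)$ agrees at $(\eps,r)$ with an element of the range of $\mu^{\eps,r,d}$.
\end{description}

A controlled morphism is a family of homomorphisms $K^{\eps,r}_*(D)\to K_*^{\lambda\eps,h_\eps r}(D')$ compatible with increasing $\eps$ and $r$. Call $\K_*(D)=(K_*^{\eps,r}(D))_{\eps,r}$ a \emph{controlled retract} of $\K_*(D')$ if there are controlled morphisms in both directions whose composite on $\K_*(D)$ is the identity after enlarging $(\eps,r)$ to $(\lambda\eps,h_\eps r)$. We use two results of \cite{OY1}.
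\begin{itemize}
\item[(K1)] If $\Ga$ satisfies the Baum-Connes conjecture with coefficients, there is $\lambda>1$ such that for all $\eps<1/(4\lambda)$ and $r'>0$ there are $d$ and $r$ for which $QS_{\Ga,A}(d,r,r',\lambda\eps,\eps)$ holds for every $A$.
\item[(K2)] $\K_0(A\rtimes\Ga)$ is a controlled retract of $\K_1(SA\rtimes\Ga)$, where $SA$ is the suspension. If the identity of $A$ factors through $B$ in $KK_*^\Ga$, then $\K_*(A\rtimes\Ga)$ is a controlled retract of $\K_*(B\rtimes\Ga)$. In both cases $(\lambda,h)$ is universal.
\end{itemize}
Statement (K2) follows from controlled Bott periodicity and from the compatibility of the controlled Kasparov transformation with products.

\subsection{Changing the norm control}

\begin{definition}
A $(\kappa,r)$-invertible over $D$ is an invertible $u\in 1+M_n(D_r)$ with $\|u^{\pm1}\|\leq\kappa$. In paths of such elements we allow $u$ to be replaced by $\diag(u,1)$.
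\end{definition}

Let $\kappa\geq1$ and $\eps\leq1/16$. The Taylor series of $x^{-1/2}$ at $\kappa^2$ converges geometrically on $[\kappa^{-2},\kappa^2]$. Truncating it and dividing by the value at $1$, we get a polynomial $q$ of degree at most $C_\kappa\log(1/\eps)$ such that $q(1)=1$, and such that $q>0$ and $|xq(x)^2-1|<\eps$ on this interval. If $\|v^{\pm1}\|\leq\kappa$, then
\begin{equation}\label{eq-flat}
v^\flat=v\,q(v^*v)
\end{equation}
is an $\eps$-unitary. This operation is continuous, commutes with direct sums, fixes $\pm1$, and multiplies propagation by at most $C_\kappa\log(1/\eps)$. By functional calculus, the segment from $v$ to $v^\flat$ consists of invertibles with bounds depending only on $\kappa$. It consists of $\eps'$-unitaries if $v$ is an $\eps'$-unitary and $\eps'\geq\eps$.

\begin{lemma}\label{lem-flat}
There is an absolute constant $C$ such that for $\eps\leq\eps'\leq1/16$ and $R\geq Cr\log(1/\eps)$:
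\begin{enumerate}
\item every class of $K_*^{\eps',r}(D)$ agrees at $(\eps',R)$ with a class of $K_*^{\eps,R}(D)$;
\item a class of $K_*^{\eps,r}(D)$ which vanishes at $(\eps',r)$ vanishes at $(\eps,R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In odd degree, apply \eqref{eq-flat} with $\kappa=2$ to a representative for the first assertion and to a null-homotopy for the second, and use the segments above. In even degree, do the same with the self-adjoint element $v=2p-1$, for which $v^2-1=4(p^2-p)$.
\end{proof}

\section{Representations of hyperbolic groups}

Throughout this section $G$ is a hyperbolic group. Our goal is proposition \ref{prop-rep}, which deforms the trivial representation while controlling the matrix entries. Fix an integer $\delta\geq1$ such that geodesic triangles are $\delta$-thin and Gromov products satisfy
\begin{equation}\label{eq-hyp}
(x|y)_z\geq\min\{(x|w)_z,(w|y)_z\}-\delta .
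\end{equation}
We freely use $(x|y)_z+(z|x)_y=d(y,z)$ and $(x|y)_z\leq d(z,[x,y])\leq(x|y)_z+\delta$. The group acts on functions by left translation.

\subsection{Regular families}

Define the cone $\Om_K(z,y)=\{x\in G:(z|x)_y\leq K\}$ for an integer $K$. The values of $d(z,\cdot)-|z|$ on $B(e,K+2\delta)$ determine both the cone $\Om_K(z,e)$ and this function on the cone. For fixed $K$ there are therefore finitely many possibilities for them. This is Cannon's finiteness of cone types \cite{Ca}.

\begin{definition}
Consider a $G$-invariant family of functions $f$ on $G$, each given with a centre $y\in G$, such that finitely many have centre $e$. It is regular if:
\begin{itemize}
\item[(R1)] there are $C$ and $\theta<1$ such that $|f|\leq C$ and $|f(x)-f(x')|\leq C\theta^{d(y,x)}$ for adjacent $x,x'$;
\item[(R2)] for every $K$ and $\Om\subset G$, the restrictions to $\Om$ of the members whose centre satisfies $\Om\subset\Om_K(y,e)$ span a finite-dimensional space.
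\end{itemize}
\end{definition}

Our first family comes from a variant of the averaging in \cite{Mi}. The \emph{levels} of $z\in G$ are the spheres about $z$ whose radius is a multiple of $4\delta$. For $x\neq z$, take the largest level of radius less than $d(z,x)$, and let $N_z(x)$ be the set of its points $v$ with $(z|x)_v\leq\delta$. This is a non-empty subset of $B(x,6\delta)$. The \emph{walk towards $z$} moves from $x$ to a uniformly chosen point of $N_z(x)$ and stops at $z$. Let $\psi_y^z(x)$ be the probability that the walk started at $x$ visits $y$, the starting point included.

\begin{lemma}\label{lem-walk}
The function $\psi_y^z$ is supported in $\Om_{2\delta}(z,y)$. The functions $\psi_y^z$, with centre $y$, form a regular family.
\end{lemma}
\begin{proof}
Along a trajectory $x=x_0,x_1,\ldots$ we have $(x_i|x_{i+1})_z\geq d(z,x_{i+1})-\delta$. By \eqref{eq-hyp} and induction,
\begin{equation}\label{eq-traj}
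(x|x_i)_z\geq d(z,x_i)-2\delta,
\end{equation}
which is the claim on supports. If $y$ is not on a level, then $\psi_y^z$ is the Dirac function at $y$. Otherwise every trajectory ending at $y$ stays in $\Om_{2\delta}(z,y)$, and its probability is determined by $d(z,\cdot)-d(z,y)$ on $\Om_{8\delta}(z,y)$. So finitely many members have centre $e$.

For (R1), let $x,x'$ be adjacent with $\psi_y^z(x)$ or $\psi_y^z(x')$ non-zero. Then $(x|x')_z\geq d(z,y)+d(y,x)-C$. Run the two walks independently until they meet, and together afterwards. Suppose they are at $v$ and $v'$ on a level of radius $\ell+4\delta\leq(x|x')_z$. By \eqref{eq-hyp} and \eqref{eq-traj}, $(v|v')_z\geq\ell$. Hence the point of $[z,v]$ at distance $\ell$ from $z$ lies in $N_z(v)\cap N_z(v')$, and the walks meet at the next step with probability at least $|B(e,6\delta)|^{-2}$. There are at least $d(y,x)/(4\delta)-C$ such levels with $\ell\geq d(z,y)$. This gives (R1).

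For (R2), we show that on $\Om_K(y,e)$ the function $\psi_y^z$ is a linear combination of members with centre in $B(e,K+11\delta)$. We may assume that $|y|>K+11\delta$ and that $\psi_y^z(x_0)\neq0$ for some $x_0$ in this cone. Then $(z|x_0)_y\leq2\delta$ and $(e|x_0)_y\geq|y|-K$, so $(z|e)_y\leq3\delta$. It follows that
$$d(z,y)<|z|-K-5\delta\quad\text{and}\quad(z|y)_e>K+\delta.$$
For every $x$ in the cone we deduce $(z|x)_e\leq K+\delta$, that is, $(x|e)_z\geq|z|-K-\delta$. Choose a level with radius $\ell$ in $(|z|-K-5\delta,|z|-K-\delta]$. The walk from $x$ crosses it at a point $v$ with $(v|e)_z\geq\ell-3\delta$, so $|v|\leq K+11\delta$. The Markov property gives $\psi_y^z(x)=\sum_v\psi_y^z(v)\psi_v^z(x)$, the sum being over such points $v$.
\end{proof}

\subsection{A smoothed distance}

We need a function like that of \cite{MY} which also satisfies (R2). Put
$$\rho_o(x)=\sum_{y\in G}\ \sum_{v,v'}\psi_v^y(o)\,\psi_{v'}^y(x),$$
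where $v,v'$ range over the points at distance $8\delta$ from $y$ with $(v|v')_y\leq2\delta$. This is $G$-invariant and symmetric in $o$ and $x$.

\begin{lemma}\label{lem-rho}
We have $\rho_o(o)=0$, and the functions $\rho_o$ are uniformly Lipschitz. The functions $\rho_o-\rho_{o'}$, for adjacent $o,o'$ and with centre $o$, form a regular family. For $x\in\Om_K(o,y)$,
\begin{equation}\label{eq-rho}
\rho_o(x)-\rho_o(y)\geq d(x,y)-C_K.
\end{equation}
\end{lemma}
\begin{proof}
If $\psi_v^y(o)\neq0$, then $(v|o)_y\geq6\delta$ and $d(y,o)\geq 8\delta$. By \eqref{eq-hyp}, the inner sum therefore vanishes unless $(o|x)_y\leq4\delta$. It equals $1$ if $y\in[o,x]$ is at distance at least $8\delta$ from both ends. Hence $\rho_o(o)=0$ and $\rho_o(x)\geq d(o,x)-16\delta$.

Since only points $y$ near $[o,x]$ contribute, lemma \ref{lem-walk} gives, for adjacent $o,o'$ and adjacent $x,x'$,
$$|\rho_o(x)-\rho_{o'}(x)|\leq C,\qquad |(\rho_o-\rho_{o'})(x)-(\rho_o-\rho_{o'})(x')|\leq C(1+d(o,x))\,\theta^{d(o,x)}.$$
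This proves (R1), with a larger $\theta$, and by symmetry the Lipschitz bound. For $y\in[o,x]$, summing the second estimate over the edges of $[o,y]$ and of $[y,x]$ gives $|\rho_o(x)-\rho_o(y)-\rho_y(x)|\leq C$. So \eqref{eq-rho} holds in this case, and in general by the Lipschitz bound.

For (R2), fix $\Om$ and let $O=\{o:\Om\subset\Om_{K+1}(o,e)\}$. It suffices to show that the kernel $\rho_o(x)$ has finite rank on $O\times\Om$. By \eqref{eq-hyp}, for each $y$ at least one of $\Om$ and $O$ is contained in $\Om_{K+1+\delta}(y,e)$. For the points $y$ of the first kind, lemma \ref{lem-walk} puts all the restrictions $\psi_{v'}^y|_\Om$ in one finite-dimensional space. For the remaining points the same is true of the restrictions $\psi_v^y|_O$. So the kernel is a sum of two kernels of finite rank.
\end{proof}

\subsection{Local polynomial expansions}

From now on, a \emph{member} is a member of either regular family, and $\theta\in[1/2,1)$ is such that (R1) holds for both. Apply (R2) with $K=9\delta$ to the finitely many cones $\Om_{8\delta}(z,e)$. We get a finite-dimensional space $V$, spanned by $1$ and by members, with the following property:
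\begin{equation}\label{eq-V}
\parbox{0.82\textwidth}{if $(e|y)_w>9\delta$, every member with centre $y$ coincides on $\Om_{8\delta}(e,w)$ with an element of $wV$.}
\end{equation}
Indeed, \eqref{eq-hyp} then gives $\Om_{8\delta}(e,w)\subset\Om_{9\delta}(y,w)$.

Let $b=|B(e,1)|$, and fix $N$ such that $\Theta=\theta^{N+1}$ satisfies $b\Theta<1$. Let $\PP$ be the span of the translates by $B(e,6\delta)$ of the polynomials of degree at most $N$ in elements of $V$. It is finite-dimensional.

For each of the finitely many cones $\Om=\Om_{2\delta}(z,e)$, choose a finite subset of $\Om$, containing $e$, on which the evaluations form a basis of the dual of $\PP|_\Om$. Choose also a linear interpolation map from functions on this subset to $\PP$. After translation, we obtain for each $y$ a linear map $J_y$ from functions on $G$ to $y\PP$. It satisfies $(J_y\varphi)(y)=\varphi(y)$. Moreover $J_y\varphi=\varphi$ on $\Om_{2\delta}(e,y)$ whenever $\varphi$ coincides there with an element of $y\PP$. Define functions $\Phi\varphi(y)$ on $G$ by $\Phi\varphi(e)=J_e\varphi-\varphi(e)$ and
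$$\Phi\varphi(y)=\psi_y^e\cdot\Big(J_y\varphi-\frac1{|N_e(y)|}\sum_{v\in N_e(y)}J_v\varphi\Big)\qquad(y\neq e).$$
Then $\Phi\varphi(y)\in yE$ for a fixed finite-dimensional space $E$ of polynomials in members. Choose a Hilbert norm on $E$ and translate it to each $yE$.

\begin{lemma}\label{lem-expansion}
There are constants $R_1$ and $C$ such that for every function $\varphi$:
\begin{enumerate}
\item $\Phi\varphi(w)$ is supported in $\Om_{2\delta}(e,w)$, and its norm is at most $C$ times the oscillation of $\varphi$ on $B(w,R_1)$;
\item if $w\neq e$ and $\varphi$ coincides on $\Om_{8\delta}(e,w)$ with a polynomial of degree at most $N$ in elements of $wV$, then $\Phi\varphi(w)=0$;
\item $\varphi=\varphi(e)+\sum_y\Phi\varphi(y)$, the sum being finite at each point.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v=w$ and for $v\in N_e(w)$, the support of $\psi_w^e$ lies in $\Om_{2\delta}(e,v)\subset\Om_{8\delta}(e,w)$. The polynomial in the second assertion belongs to $v\PP$. So $J_v\varphi=\varphi$ on this support, which proves the second assertion. In particular $\Phi$ kills constants, and the first assertion follows because only finitely many interpolation maps were used.

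Along a trajectory $x=x_0,\ldots,x_k=e$ we have
$$\varphi(x)=(J_e\varphi)(x)+\sum_{i<k}(J_{x_i}\varphi-J_{x_{i+1}}\varphi)(x).$$
Taking expectations gives the third assertion.
\end{proof}

\subsection{The representations}

Let $\H=\C\oplus\bigoplus_{y\in G}yE$. We place the summand $yE$ at $y$, and the summand $\C$, called the root, at $e$. For $F\subset G$, let $Q_F$ be the projection onto the summands placed in $F$. Given an operator $\pi(g)$ attached to $g\in G$, let $\pi(g)^{>R}$ be obtained by keeping only the blocks from $y$ to $w$ with $d(w,gy)>R$.

\begin{proposition}\label{prop-rep}
There are multiplicative maps $\pi_t:G\to\mathcal L(\H)$, $t\in[0,1]$, with $\pi_t(e)$ not necessarily the identity, such that:
\begin{enumerate}
\item $\sup_{t,g}\|\pi_t(g)\|<\infty$, and $t\mapsto\pi_t(g)$ is norm continuous;
\item $\pi_0=1\oplus\pi^\circ$, where $1$ is the trivial representation on the root;
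\item for every $\eta>0$ there is $R$ such that, for all $g$,
$$\|\pi^\circ(g)^{>R}\|\leq\eta,\qquad\|\pi_1(g)^{>R}\|\leq\eta,\qquad \sup_t\|\pi_t(g)^{>R}-Q_F\,\pi_t(g)^{>R}\,Q_F\|\leq\eta,$$
the last inequality holding for all $F$ that contain some finite set depending on $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pr_y$ be the orthogonal projection of $yE$ onto its functions supported in $\Om_{2\delta}(e,y)$. For $t>0$, define maps between functions on $G$ and $\C\times\prod_yyE$ by
\begin{align*}
\Phi_t\varphi&=\Big(\sqrt t\,\varphi(e),\ \big(2^{-t\rho_e(w)}\Phi(2^{t\rho_e}\varphi)(w)\big)_w\Big),\\
\Psi_t(c,\xi)&=2^{-t\rho_e}\Big(c/\sqrt t+\sum_y2^{t\rho_e(y)}\pr_y\xi(y)\Big).
\end{align*}
Each output coordinate depends on finitely many input coordinates, and $\Psi_t\Phi_t$ is the identity by lemma \ref{lem-expansion}. Hence $\pi_t(g)=\Phi_t\circ g\circ\Psi_t$ is multiplicative in $g$.

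\smallskip\emph{Blocks away from the root.} Fix $g$, $w$ and $y$, and put
$$\beta=\rho_e-\rho_g,\qquad y'=gy,\qquad n=d(w,y'),\qquad h=(e|g)_w.$$
For a unit vector $\xi\in yE$, let $a=g\cdot\pr_y\xi\in y'E$. The block from $y$ to $w$ sends $\xi$ to
\begin{equation}\label{eq-block}
2^{-t(\rho_g(w)-\rho_g(y'))}\ \Phi\big(2^{t(\beta-\beta(w))}a\big)(w).
\end{equation}
At $t=0$ we take this as the definition of $\pi^\circ(g)$, and we set $\pi_0=1\oplus\pi^\circ$. Since $a$ is supported in $\Om_{2\delta}(g,y')$, the block vanishes unless
\begin{equation}\label{eq-supp}
(g|w)_{y'}\leq2\delta+R_1,
\end{equation}
which we now assume. By \eqref{eq-rho}, the scalar factor in \eqref{eq-block} is at most $C2^{-tn}$.

The function $a$ is a polynomial of bounded degree, with bounded coefficients, in a bounded number of members $f_i$ whose centres lie in a ball $B(y',R_2)$. The function $\beta$ is a sum of members centred at the points $o$ of $[e,g]$. These points satisfy $(e|o)_w\geq h$ and $d(o,w)\geq h+\big||o|-(g|w)_e\big|$. By (R1), on $B(w,R_1)$ the functions
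\begin{equation}\label{eq-var}
f_i-f_i(w)\quad\text{and}\quad t(\beta-\beta(w))
\end{equation}
are bounded by $C(\theta^n+t\theta^h)$. By lemma \ref{lem-expansion}, the second factor of \eqref{eq-block} has the same bound.

Suppose next that $h>9\delta$ and $(e|y')_w>9\delta+R_2$. By \eqref{eq-V}, the functions \eqref{eq-var} coincide on $\Om_{8\delta}(e,w)$ with elements of $wV$. Expand $2^{t(\beta-\beta(w))}a$ in these functions by Taylor's formula at order $N$. The Taylor polynomial is killed by $\Phi(\cdot)(w)$, so the second factor is bounded by
$$C(\theta^n+t\theta^h)^{N+1}\leq C(\Theta^n+t\Theta^h).$$
If the supposition fails, then $h\leq C$ or $n\leq C$, because \eqref{eq-hyp} and \eqref{eq-supp} give $(e|y')_w\geq\min\{h,n-C\}-\delta$. In all cases, the norm of the block is therefore at most
\begin{equation}\label{eq-bound}
C\big(\Theta^n+\Theta^h(\theta^n+t2^{-tn})\big).
\end{equation}

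For given $w$ and $n$, condition \eqref{eq-supp} leaves at most $C$ choices of $y$. For given $y$ and $n$ there are at most $b^n$ choices of $w$. If $h$ is also given, there are at most $Cb^h$. Indeed, \eqref{eq-supp} determines $d(g,w)$ up to a constant, and $w$ is within $h+\delta$ of the point of $[g,e]$ at distance $d(g,w)-h$ from $g$. Since $b\Theta<1$ and $\sum_nt2^{-tn}\leq C$, the row and column sums of \eqref{eq-bound} are bounded uniformly in $g$ and $t$. The Schur test bounds this part of $\pi_t(g)$.

\smallskip\emph{Blocks at the root.} The entry from the root to itself is $2^{-t\rho_g(e)}\leq C2^{-t|g|}$. The block from $y$ to the root vanishes unless $(g|e)_{gy}\leq2\delta$, and by \eqref{eq-rho} it is at most $C\sqrt t\,2^{-t|gy|}$. The block from the root to $w$ is
$$t^{-1/2}\,2^{-t\rho_g(w)}\,\Phi(2^{t(\beta-\beta(w))})(w).$$
The argument above with $a=1$ bounds it by $C\sqrt t\,2^{-td(g,w)}\Theta^h$. The same counting shows that the root row and the root column have uniformly bounded $\ell^2$-norms. This proves the uniform bound.

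\smallskip\emph{Tails and continuity.} For $t\in\{0,1\}$, the bound \eqref{eq-bound} is at most $C(\Theta^n+\Theta^h\theta^n)$. At $t=1$ the root blocks also decay exponentially. This gives the first two tail estimates.

For arbitrary $t$, consider the blocks with $n>R$ and $h>R$, together with the blocks of the root column with $h>R$. Any selection of them forms an operator whose norm tends to $0$ as $R\to\infty$, uniformly in $g$ and $t$. For fixed $g$, the non-zero blocks with $h\leq R$ and those of the root row lie in a fixed finite set of rows and columns. This gives the third tail estimate.

Thus, up to an arbitrarily small error uniform in $t$, the operator $\pi_t(g)$ consists of finitely many blocks and of the non-root blocks with $n\leq R$. The latter are uniformly Lipschitz in $t$ by \eqref{eq-block}. Each of the former is continuous on $[0,1]$, the off-diagonal root blocks being $O(\sqrt t)$. So $\pi_t(g)$ is norm continuous, and $\pi_0$ is multiplicative by passage to the limit.
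\end{proof}

\section{Reduction of propagation in crossed products}

In this section $G$ is hyperbolic or CAT(0), $B$ is a $G$-$C^*$-algebra and $D=B\rtimes G$. By a CAT(0) group we mean one that acts properly and cocompactly by isometries on a proper CAT(0) space $X$. We show that invertibles over $D$ can be deformed to bounded propagation.

\subsection{Displacement}

Consider matrices over $D$ whose indices $i$ are placed at points $x_i\in G$. A matrix with entries $\sum_gb_{ij,g}\,g$ has \emph{displacement $R$} if $b_{ij,g}=0$ whenever $d(x_i,gx_j)>R$. Displacement is subadditive under products.

\begin{lemma}\label{lem-comb}
A $(\kappa,r)$-invertible $v$ of displacement $R$ is joined through $(\kappa,C(r+R+1))$-invertibles to a $(\kappa,R)$-invertible, where $C$ depends only on $G$.
\end{lemma}
\begin{proof}
Following geodesics at unit speed, in the Cayley graph or in $X$, gives maps $\sigma_k:G\to G$ with $\sigma_0(x)=e$ and $\sigma_k(x)=x$ for $k$ large depending on $x$. They satisfy
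$$d(\sigma_k(x),\sigma_{k+1}(x))\leq C,\qquad d(\sigma_k(x),g\sigma_k(x'))\leq C(|g|+d(x,gx')+1).$$
This is the fellow traveller property of geodesics in such spaces \cite{BH}.

Let $Y_k=\diag(\sigma_k(x_i))_i$, a unitary multiplier. The second inequality shows that $v_k=Y_k^*vY_k$ has propagation $C(r+R+1)$. We have $v_0=v$, and $v_k$ has propagation $R$ for large $k$. Finally $v_{k+1}=Z^*v_kZ$, where $Z=Y_k^*Y_{k+1}$ has propagation $C$. Conjugating $\diag(v_k,1)$ by the usual rotation from $\diag(1,Z)$ to $\diag(Z,1)$ joins it to $\diag(v_{k+1},1)$.
\end{proof}

\subsection{Homomorphisms from the representations}

Let $G$ be hyperbolic. For $x=\sum b_gg$ put $\Delta_t(x)=\sum\pi_t(g)\otimes b_gg$. Define $\Delta^\circ$ in the same way from $0\oplus\pi^\circ$. Let $D$ act in a regular representation on $\ell^2(G,H)$. For any $\gamma_0\in G$ we have
\begin{equation}\label{eq-fell}
\Delta_t(x)=\Big(\bigoplus_\gamma\pi_t(\gamma\gamma_0^{-1})\Big)(1\otimes x)\Big(\bigoplus_\gamma\pi_t(\gamma_0\gamma^{-1})\Big).
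\end{equation}
Hence the $\Delta_t$ are homomorphisms from $D$ to $\mathcal L(\H)\otimes D$, with norms bounded by a constant depending only on $G$. They preserve propagation.

\begin{lemma}\label{lem-local}
For every $\eta>0$ there is $R_0$, depending only on $G$ and $\eta$, with the following property. For every $r$ there is a finite set $F$ such that, for $x\in D_r$ and $t\in[0,1]$, each of
$$\Delta^\circ(x),\qquad\Delta_1(x),\qquad(1-Q_F)\Delta_t(x)(1-Q_F)$$
is within $\eta\|x\|$ of an element $\sum_{|g|\leq r}T_g\otimes b_gg$ of displacement $R_0$, where $T_g\in\mathcal L(\H)$ and the $b_g$ are the coefficients of $x$.
\end{lemma}
\begin{proof}
Assume $\|x\|\leq1$, and let $R$ be given by proposition \ref{prop-rep} for $\eta$. We obtain an error $C\eta$, which suffices. Give the summand $(w,\gamma)$ of $\H\otimes\ell^2(G,H)$ the position $p=\gamma^{-1}w$. Displacement then measures the distance between positions, and it makes sense for all operators on this space.

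Hyperbolic groups are weakly amenable \cite{Oz}. So there is a finitely supported function $\phi$, with Herz-Schur norm bounded independently of $\eta$, such that $\sum_{|k|\leq2R}|\phi(k)-1|\leq\eta$. Let $m$ be the Schur multiplier with symbol $\phi(p^{-1}p')$, and let $B(e,R_0)$ contain the support of $\phi$. If $T$ is one of the three operators in the statement, then $m(T)$ has the required form. It remains to bound $m(T)-T$. Note that $\|m(S)-S\|\leq\eta\|S\|$ for every operator $S$ of displacement $2R$.

For $T=\Delta_1(x)$, remove the tails $\pi_1(\cdot)^{>R}$ from the outer factors of \eqref{eq-fell}. The result is an operator $S$ of displacement $2R$ with $\|S-T\|\leq C\eta$. Hence $\|m(T)-T\|\leq C\eta$. The case of $\Delta^\circ(x)$ is the same.

For the third operator, use that $G$ has finite asymptotic dimension $\nu$ \cite{Ro}. For the distance $|\gamma'\gamma^{-1}|$, partition $G$ into $\nu+1$ sets, each a union of uniformly bounded pieces at mutual distances greater than $2r$. Since $m(T)-T$ has propagation $r$,
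$$\|m(T)-T\|\leq(\nu+1)\sup_Y\|(m(T)-T)1_Y\|,$$
where $Y$ runs through the pieces. Take $\gamma_0\in Y$ in \eqref{eq-fell}. Then $T1_Y$ involves $\pi_t(g)$ only for $g$ in a finite set depending on $r$. Choose $F$ so that the third tail estimate holds for all these $g$. The factors $1-Q_F$ make the tails smaller than $\eta$, so $T1_Y$ is within $C\eta$ of an operator of displacement $2R$. As $m(T1_Y)=m(T)1_Y$, we conclude as before.
\end{proof}

\subsection{Reduction to a fixed scale}

\begin{proposition}\label{prop-reduction}
Assume either that $G$ is hyperbolic, or that $G$ is CAT(0) and $B$ is a $G$-$C_0(X)$-algebra. For every $\kappa$ there are $\kappa'$, $C$ and $r_0$, depending only on $G$ and $\kappa$, such that for $r\geq1$ every $(\kappa,r)$-invertible $u$ over $D$ is joined through $(\kappa',Cr)$-invertibles to a $(\kappa',r_0)$-invertible.

Apart from the identity, the coefficients along this path are linear combinations of products of at most $C$ translates of the coefficients of $u-1$ and of their adjoints. In the CAT(0) case these may also be multiplied by functions on $X$.
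\end{proposition}
\begin{proof}
The last assertion will be visible from the construction. By lemma \ref{lem-comb}, it suffices to reach an invertible whose displacement is bounded in terms of $G$. Replacing $B$ by $M_n(B)$, we write $u=1+a$ with $a\in D_r$.

\smallskip\emph{The CAT(0) case.} Choose a non-negative $c\in C_c(X)$ with $\sum_{x\in G}(x\cdot c)^2=1$. The column $L_s=(\cos s,(\sin s\cdot(x\cdot c))_{x\in G})$ is an isometry of propagation zero. We place its first index at $e$ and the index $x$ at $x$. Then $1+L_saL_s^*$, for $0\leq s\leq\pi/2$, is a path of invertibles in $1+\K\otimes D$ with the same bounds as $u$. It starts at $\diag(u,1)$.

At the end of the path, a term $bg$ of $a$ contributes $(x\cdot c)(gx'\cdot c)\,bg$ to the entry $(x,x')$. By properness this vanishes unless $d(x,gx')\leq C$. Compressing the path to a large finite set of indices finishes this case.

\smallskip\emph{The hyperbolic case.} Let $\eta>0$ be small, in a way that will depend only on $G$. The constants in $O(\eta)$ below also depend only on $G$. By \eqref{eq-flat} we may assume that $u$ is an $\eta$-unitary, at the cost of multiplying $r$ by a constant. Put
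$$U_t=1+\Delta_t(a),\quad V_t=1+\Delta_t(a^*),\quad U^\circ=1+\Delta^\circ(a),\quad V^\circ=1+\Delta^\circ(a^*).$$
These elements are bounded in terms of $G$, and they depend continuously on $t$. Both $U_tV_t$ and $V_tU_t$ are $1+O(\eta)$, and likewise for $U^\circ$ and $V^\circ$. Moreover $U_0V^\circ=\diag(u,1)+O(\eta)$, with $u$ at the root.

The idea is to divide $U_t$ by an element which agrees with it at infinity but does not see the root. Choose $k$ so that $U_t$ and $V_t$ vary by at most $\eta$ on intervals of length $1/k$. For a large integer $l$, put $\tau(w)=\min\{k,\max\{0,|w|/l-1\}\}$. For $0\leq j\leq k$, let $\zeta_j=\cos(\pi(\tau-j)/2)$ where $|\tau-j|\leq1$, and $\zeta_j=0$ elsewhere. These functions act on $\H$ and have the following properties:
\begin{itemize}
\item $\sum_j\zeta_j^2=1$, and $\zeta_i\zeta_j=0$ if $|i-j|>1$;
\item $\zeta_j$ vanishes on $B(e,l)$ for $j\geq1$;
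\item $1-\zeta_k$ and the $\zeta_j$ with $j<k$ have finite support.
\end{itemize}
By proposition \ref{prop-rep}, $\pi_t(g)$ is approximable, uniformly in $t$, by matrices whose blocks vanish unless $\big||w|-|y|\big|$ is bounded. The $\zeta_j$ are $O(1/l)$-Lipschitz. So their commutators with $U_t$, $V_t$, $U^\circ$ and $V^\circ$ tend to zero as $l\to\infty$, uniformly in $t$.

For $s\in[0,1]$, set $V_{s,0}=V^\circ$ and $V_{s,j}=V_{sj/k}$ for $j\geq1$, and define $U_{s,j}$ likewise. Put
$$W_s=\sum_j\zeta_jV_{s,j}\zeta_j,\qquad W_s'=\sum_j\zeta_jU_{s,j}\zeta_j,\qquad Z_s=U_sW_s.$$
The map $(T_j)\mapsto\sum\zeta_jT_j\zeta_j$ is unital and completely positive, so these elements are bounded in terms of $G$. For large $l$,
$$W_sW_s'=\sum_{|i-j|\leq1}\zeta_i\zeta_j\,V_{s,i}U_{s,j}\,\zeta_i\zeta_j+O(\eta).$$
In the terms with $\{i,j\}=\{0,1\}$ we may replace $V^\circ,U^\circ$ by $V_0,U_0$, because $\zeta_1$ kills the root. Every middle product is then $1+O(\eta)$. Since $\sum(\zeta_i\zeta_j)^2=1$, we get $W_sW_s'=1+O(\eta)$, and similarly $W_s'W_s=1+O(\eta)$. Thus for small $\eta$ the path $Z_s$ consists of invertibles with bounds depending only on $G$. It has propagation $2r$ and three further properties.
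\begin{enumerate}
\item $Z_0=\diag(u,1)+O(\eta)$. Indeed $W_0=\sum\zeta_jV^\circ\zeta_j=V^\circ+O(\eta)$ for large $l$.
\item $Z_s-1=(U_sV_s-1)+U_s(W_s-V_s)$ is within $O(\eta)$ of $\K(\H)\otimes D$. Indeed $W_s-V_s$ lies in this ideal.
\item $Z_1$ is within $O(\eta)$ of an element of propagation $2r$ and displacement $2R_0$. For this, take $l$ so large that $B(e,l)$ contains the set $F$ of lemma \ref{lem-local}. Apply that lemma to $U_1$ and to each term of $W_1$.
\end{enumerate}
By the second property and compactness of $[0,1]$, there is a finite set $F'$ such that $1+Q_{F'}(Z_s-1)Q_{F'}=Z_s+O(\eta)$ for all $s$. This is a path of finite invertible matrices. By the other two properties, short segments join its ends to $\diag(u,1)$ and to an invertible of propagation $2r$ and displacement $2R_0$.
\end{proof}

\section{The quantitative Baum-Connes conjecture}

We now prove the linear estimates, and then show that they do not follow from the Baum-Connes conjecture with coefficients alone.

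\subsection{Groups with linear control}

\begin{theorem}\label{thm-linear}
Let $\Ga$ be a finite direct product of groups, each of which is hyperbolic or is a CAT(0) group with the Haagerup property. There are constants $d\leq d'$ and $C$ such that, for every $\Ga$-$C^*$-algebra $A$ and every $\eps\in(0,1/16]$:
\begin{enumerate}
\item for $r\geq1$, a class of $K_*^{\eps,r}(A\rtimes\Ga)$ which vanishes in $K_*(A\rtimes\Ga)$ already vanishes in $K_*^{\eps,\,Cr\log(1/\eps)}(A\rtimes\Ga)$;
\item $QS_{\Ga,A}(d,r,r',\eps,\eps)$ holds whenever $r\geq C\log(1/\eps)\max\{1,r',r_{\Ga,d,\eps}\}$;
\item $QI_{\Ga,A}(d,d',r,\eps)$ holds for all $r\geq r_{\Ga,d,\eps}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Ga=\Lambda\times G_1\times\cdots\times G_k$, with $G_i$ hyperbolic and $\Lambda$ a possibly trivial CAT(0) group with the Haagerup property. The choice of word length affects only the constants. The factors satisfy the Baum-Connes conjecture with coefficients \cite{HK,La}, and hence so does $\Ga$ \cite{O2}.

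By \cite{HK}, the identity of $\C$ factors in $KK_*^\Lambda$ through a proper algebra $\mathcal A$. The CAT(0) space $X$ of $\Lambda$ is universal for proper actions, so $\mathcal A$ is a $\Lambda$-$C_0(X)$-algebra. Let $B$ be $A\otimes\mathcal A$ or its suspension.

Fix $\eps\leq 1/16$, and let $u$ represent a class of $K_1^{\eps,r}(B\rtimes\Ga)$ with $r\geq1$. Multiplying $u$ by a path of scalar matrices joins it to a $(2,r)$-invertible. Apply proposition \ref{prop-reduction} to each factor of $\Ga$ in turn, taking as coefficient algebra the crossed product by the other factors. By the last assertion of that proposition, each step multiplies the propagation in the other factors by at most a constant. We obtain a path of invertibles, with uniform bounds and propagation $Cr$, from $u$ to an element of bounded propagation.

Apply \eqref{eq-flat} to this path. It shows that $[u]$ agrees at $(\eps,Cr)$ with a class of $K_1^{\eps,r_0}(B\rtimes\Ga)$, where $C$ and $r_0$ depend only on $\Ga$ and $\eps$. Such a property passes to controlled retracts. By (K2), there is thus $\lambda$ such that for every small $\eps$ there are $C$ and $r_0$ with the following property. For all $A$ and all $r\geq1$, every class of $K_*^{\eps,r}(A\rtimes\Ga)$ agrees at $(\lambda\eps,Cr)$ with a class of $K_*^{\lambda\eps,r_0}(A\rtimes\Ga)$.

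Now fix one sufficiently small $\eps$, and apply (K1) at the single scale $(\lambda\eps,r_0)$. Together with the first part of lemma \ref{lem-flat}, this gives $d$ and $C$ such that
\begin{equation}\label{eq-QS}
QS_{\Ga,A}(d,Cr,r,1/16,1/16)\ \text{ holds for all $A$ and all $r\geq1$.}
\end{equation}

The product $Z$ of $X$ and of large Rips complexes of the $G_i$ is a cocompact universal proper $\Ga$-space \cite{MS}. Hence, for some $d'$, the inclusion $P_d(\Ga)\subset P_{d'}(\Ga)$ factors through $Z$ up to equivariant homotopy. Since the assembly map is injective, the kernel of $\mu^d$ vanishes on $Z$, and therefore on $P_{d'}(\Ga)$. This proves the third assertion. We enlarge $C$ so that $C\geq r_{\Ga,d',1/16}$.

Let now $\eps\leq1/16$ be arbitrary, and let $y\in K_*^{\eps,r}(A\rtimes\Ga)$ vanish in $K$-theory. By \eqref{eq-QS}, it agrees at $(1/16,Cr)$ with some $\mu^{1/16,Cr,d}(x)$. Then $\mu^d(x)=0$, so $x$ vanishes on $P_{d'}(\Ga)$, and $y$ vanishes at $(1/16,Cr)$. The second part of lemma \ref{lem-flat} gives the first assertion.

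Finally, let $y\in K_*^{\eps,r'}(A\rtimes\Ga)$ and $r''=\max\{1,r',r_{\Ga,d,\eps}\}$. By \eqref{eq-QS}, the image of $y$ in $K$-theory is $\mu^d(x)$ for some $x$. The first assertion, applied to $y-\mu^{\eps,r'',d}(x)$, gives the second.
\end{proof}

\subsection{Groups without control}

The group $SL_3(\Z)$ is perfect, has property (T), and is generated by two elements $a$ and $b$.

\begin{lemma}\label{lem-kazhdan}
For every $\eps\in(0,1/4)$ there is $k$ with the following property. Let $p$ be a prime, and let $F\cong SL_3(\mathbb F_p)$ be a subgroup of $\Ga$ in which the images of $a$ and $b$ have length at most $\ell$. Suppose that $r'\geq k\ell$ and $|B(e,d)|<p$. Then $QS_{\Ga,A}(d,r,r',\eps',\eps)$ fails for all $r$ and $\eps'$ when $A=C_0(\Ga/F)$. It also fails for $A=\C$ if $\Ga$ is amenable and has a finite quotient $Q$ in which $F$ embeds.
\end{lemma}
\begin{proof}
By property (T), the element $m=(4+a+a^{-1}+b+b^{-1})/8$ of $\C[F]$ has spectrum in $[0,1-c]\cup\{1\}$, with $c>0$ independent of $p$. If $(1-c)^k<\eps$, then $m^k$ is an $\eps$-projection of propagation $k\ell$. Its spectral projection is the projection $e_F$ onto the invariant vectors. Let $y=[e_F]$ if $A=\C$. If $A=C_0(\Ga/F)$, let $y=[\chi e_F]$, where $\chi$ is the characteristic function of the base coset. In both cases $y$ comes from $K_0^{\eps,r'}(A\rtimes\Ga)$. It suffices to show that $y$ is not in the range of $\mu^d$.

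Let $z\in KK_0^\Ga(A,A)$ restrict to zero on every subgroup of order less than $p$. The stabilizer $H$ of a simplex of $P_d(\Ga)$ acts freely on its vertices, so $|H|<p$. Hence $z$ acts by zero on $KK_*^\Ga(C_0(\Ga/H),A)\cong KK_*^H(\C,A)$. By the exact sequences of the finite filtration by skeleta, $z$ acts nilpotently on $KK_*^\Ga(C_0(P_d(\Ga)),A)$. Its descent therefore acts nilpotently on the range of $\mu^d$. We now find such a $z$ none of whose powers kills $y$.

On a finite group $L$, let $\alpha_L$ equal $|L|$ on the elements of order divisible by $p$, and $0$ elsewhere. Its scalar products with irreducible characters are Galois invariant algebraic integers, so $\alpha_L$ is a virtual character. It vanishes on subgroups of order less than $p$.

For $A=C_0(\Ga/F)$, let $z$ be given by the virtual bundle $\Ga\times_F\alpha_F$. Under the isomorphism $K_0(A\rtimes\Ga)\cong R(F)$, the class $y$ is $1$ and $z$ acts by multiplication by $\alpha_F$, which is not nilpotent. For $A=\C$, let $z$ be the pull-back of $\alpha_Q$. By amenability, $C^*_{red}(\Ga)$ maps onto $\C[Q]$. The image of $z^jy$ in $R(Q)$ is $\alpha_Q^j\cdot\operatorname{Ind}_F^Q1$, which is non-zero at any element of $F$ of order $p$.
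\end{proof}

\begin{theorem}\label{thm-no-bound}\
\begin{enumerate}
\item For every non-decreasing function $f:[0,\infty)\to[0,\infty)$ there is a residually finite amenable group $\Ga$ on three generators with the following property. For each $\eps\in(0,1/4)$ and all large $r'$, the statement $QS_{\Ga,\C}(d,r,r',\eps',\eps)$ fails for all $d\leq f(r')$ and all $r,\eps'$.
\item There is a finitely presented group $\Ga$ satisfying the Baum-Connes conjecture with coefficients with the following property. For each $\eps\in(0,1/4)$ and each recursive $f:\N\to\N$, there are $r'\in\N$ and $A$ such that $QS_{\Ga,A}(d,r,r',\eps',\eps)$ fails for all $d\leq f(r')$ and all $r,\eps'$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first assertion we use a diagonal product of wreath products, in the style of \cite{KP}. Choose primes $p_n>7^{f((n+1)2^{n+1})}$ and put $F_n=SL_3(\mathbb F_{p_n})$. Let $\Ga\subset\prod_{n\geq1}F_n\wr(\Z/2^{n+1})$ be generated by three elements $t,x,y$. In the $n$-th factor, $t$ is the shift, $x$ is $a$ placed at $0$, and $y$ is $b$ placed at $2^n$. Put $x_i=t^ixt^{-i}$ and $y_j=t^jyt^{-j}$.

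The $x_i$ commute with each other, and so do the $y_j$. The elements $x_i$ and $y_j$ commute in the $n$-th factor unless $i-j\equiv2^n$ modulo $2^{n+1}$, which happens for at most one $n$. So the normal subgroup generated by the $x_i$ and $y_j$ has a locally finite commutator subgroup. The quotient of $\Ga$ by this normal subgroup is cyclic. Hence $\Ga$ is amenable, and it is residually finite by construction.

Since $SL_3(\Z)$ is perfect, $a$ and $b$ are the values at $(a,b)$ of two words in the commutator subgroup of the free group. Evaluate these words at $(x_0,y_{-2^n})$. The results are trivial in every factor but the $n$-th, where they are $a$ and $b$ placed at $0$. They have length at most $C2^n$, and they generate a copy of $F_n$ which embeds in the $n$-th factor. For $n$ large, $n2^n\leq r'\leq(n+1)2^{n+1}$ and $d\leq f(r')$, we have $r'\geq kC2^n$ and $|B(e,d)|\leq7^d<p_n$. Lemma \ref{lem-kazhdan} applies.

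For the second assertion, enumerate the Turing machines. If the $n$-th machine never halts, let $L_n$ be free on $a_n,b_n$. If it halts at time $T_n$, let $L_n=SL_3(\mathbb F_{p_n})$, where $p_n$ is the least prime above $T_n$ and $a_n,b_n$ are the images of $a,b$. The free product $L$ of the $L_n$ is recursively presented. Write $g_1,g_2,\ldots$ for $a_1,b_1,a_2,b_2,\ldots$, and put $g_0=e$. Form the classical HNN extension of $L*\langle x,y\rangle$ whose stable letter conjugates $y^{-i}xy^i$ to $g_ix^{-i}yx^i$ for $i\geq0$. It is finitely generated and recursively presented, and $g_i$ has length $O(i)$ in it.

The proof of Higman's embedding theorem in \cite[Chapter 12]{Rot} embeds this group in a finitely presented group $\Ga$, obtained from it and from free groups by finitely many free products and HNN extensions. A countable group acting on an oriented tree satisfies the Baum-Connes conjecture with coefficients if its vertex stabilizers do \cite{O1}. Hence $\Ga$ satisfies it.

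In $\Ga$ we have $|a_n|,|b_n|\leq Cn$ for some integer $C$. Suppose the assertion failed for some $\eps$ and $f$. Lemma \ref{lem-kazhdan} with $r'=kCn$ would give $T_n<p_n\leq|B(e,1)|^{f(kCn)}$ for every machine that halts. This would solve the halting problem.
\end{proof}

\section{Further comments}

Theorem \ref{thm-linear} determines the order of growth in the propagation, but not the constants $C$ and $d$. These depend on one application of (K1), and through it on \cite{La,HK}. Proposition \ref{prop-reduction} itself does not use the Baum-Connes conjecture.

Two questions remain open here. The factor $\log(1/\eps)$ comes only from lemma \ref{lem-flat}, and we do not know whether it can be removed for large $r'$. Also, the groups of theorem \ref{thm-no-bound} have finite subgroups of unbounded order. We do not know whether linear control can fail for a group with a finite classifying space which satisfies the Baum-Connes conjecture with coefficients.

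\end{document}
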